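\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\zp}{{\mathbb Z_p}}
\newcommand{\qp}{{\mathbb Q_p}}
\newcommand{\bbk}{{\mathbb K}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calE}{\mathcal E}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sen}{\mathrm{Sen}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
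\newcommand{\fa}{\mathfrak a}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Ramification groups of $p$-adic Lie extensions]{On ramification groups of $p$-adic Lie extensions in the imperfect residue field case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field, possibly imperfect, has characteristic $p$, and let $e$ be its absolute ramification index. We show that the Abbes--Saito ramification groups of any $n$-dimensional $p$-adic Galois representation of $K$ satisfy $G^{r+e}=(G^r)^p$ for all $r\geq (4\log_2 n+12)e$. This is a form of Sen's theorem which is uniform in the field and in the representation. When the residue field has a finite $p$-basis, we determine these groups exactly in terms of the Sen operator and the Higgs field.
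\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and main theorems}

Let $K$ be a CDVF, by which we always mean a complete discretely valued field of characteristic $0$ with residue field of characteristic $p$. The Galois group of a $p$-adic Lie extension of $K$ carries two filtrations, one coming from ramification and one from its Lie algebra. The problem of comparing them goes back to Serre \cite{Ser67}. When the residue field is perfect, Sen \cite{Sen72} proved that they agree on the inertia group up to a bounded shift.

Sen's theorem leaves three questions. What are the ramification groups exactly? How deep must one go before they behave regularly? What happens when the residue field is imperfect, as it is at the generic points of the special fibre of a $p$-adic variety? We answer these questions for the ramification filtrations of Abbes--Saito. We begin with the last two, for which no assumption on the residue field is needed.

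\begin{notation}\label{notarho}
Let $v$ be the valuation with $v(p)=1$, and let $e=e_K$ be the absolute ramification index of $K$. Let $G_K^r$ and $G^r_{K,\log}$, for $r\in\mathbb Q_{>0}$, be the non-logarithmic and logarithmic ramification groups of \cite{AS02}. We rescale them by setting
\[ G_K^{(r)}:=G_K^{er},\qquad G_{K,\log}^{(r)}:=G_{K,\log}^{er}. \]
Let $\rho:G_K\to\GL_n(\zp)$ be a continuous representation. Write $G$, $I$, $G^{(r)}$, $G^{(r)}_{\log}$ for the images of $G_K$, of the inertia group, and of the two groups above. Put $I(m):=I\cap(1+p^m\Mat_n(\zp))$ and $\fg:=\mathrm{Lie}\,I\subset\Mat_n(\qp)$.
\end{notation}

Every compact $p$-adic Lie group embeds in some $\GL_n(\zp)$, so this setting covers all $p$-adic Lie extensions of $K$.

\begin{theorem}\label{thmperiod} (cf. \S\ref{secperiod}.)
Let $K$ be any CDVF, and put $\gamma(n):=4\log_2n+12$.
\begin{enumerate}
\item Let $r\geq\gamma(n)$. Then $G^{(r)}$ is a uniform pro-$p$ subgroup of $1+p^4\Mat_n(\zp)$, the set $\log G^{(r)}$ is a $\zp$-module, and
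\[ \log G^{(r+1)}=p\cdot\log G^{(r)}. \]
In other words, $G^{(r+1)}$ is the set of $p$-th powers in $G^{(r)}$. The same holds for $G^{(r)}_{\log}$.
\item All the groups $G^{(r)}$ and $G^{(r)}_{\log}$ are open in $I$. There is an integer $c\geq 0$ such that
\[ I(m+c)\subset G^{(m)}_{\log}\subset G^{(m)}\subset I(m-c),\qquad\forall m>c. \]
\end{enumerate}
\end{theorem}

\begin{remark}
We compare this with earlier work.
\begin{enumerate}
\item For perfect residue field, Item (2) is Sen's theorem \cite{Sen72}; the case of $\zp$-extensions is in Tate \cite{Tat67}. For imperfect residue field, Hyodo \cite{Hyo87} studied the growth of ramification in cyclic towers using a different invariant, the depth.
\item Our passage to imperfect residue fields uses a base change theorem of Saito (Thm.~\ref{thmSaito}), and Item (2) alone can be obtained by combining it with Sen's theorem. The main new assertion is Item (1). Its threshold does not depend on $p$, $K$ or $\rho$, and we do not know of an earlier result of this kind even for perfect residue field. The constant $c$ in Item (2) cannot be made uniform, as one sees from potentially unramified characters multiplied by a tiny power of the cyclotomic character, or from $\chi\oplus\chi$ over a highly ramified field.
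\item The order of growth of $\gamma(n)$ is optimal. For the regular representation of $\Gal(\mathbb Q_2(\mu_{2^m})/\mathbb Q_2)$ with $m\geq2$, we have $m=\log_2n+1$, and $G^{(m)}$ is a non-trivial finite group.
\end{enumerate}
\end{remark}

We turn to the first question, and now assume that the residue field has a finite $p$-basis. Let $C$ be the completion of $\overline K$. The Tate module
\[ \calE_K:=T_p\big(\Omega^1_{\calO_{\overline K}/\calO_K}\big) \]
is a finite free $\calO_C$-module. Let $w$ be the valuation on $\calE_K[1/p]$ defined by this lattice, and let $w_{\log}$ be the one defined by the lattice $\calE_K+\calO_C\dlog\pi^\flat$, where $\pi$ is a uniformizer (cf. \S\ref{subsecdiff}). The Sen operator and the Higgs field of $\rho$ are the components of a single canonical element
\[ \Theta_\rho\in\Mat_n(\qp)\otimes_\qp\calE_K[1/p], \]
cf. Prop.~\ref{propTheta}. A linear form $f:\Mat_n(\qp)\to\qp$ thus gives an element $f(\Theta_\rho)\in\calE_K[1/p]$.

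\begin{theorem}\label{thmexact} (cf. \S\ref{secexact}.)
Suppose the residue field of $K$ has a finite $p$-basis. Let $r\geq\gamma(n)$. For every linear form $f:\Mat_n(\qp)\to\qp$, we have
\begin{align*}
f\big(\log G^{(r)}\big)\subset\zp &\iff r>\tfrac1{p-1}-w\big(f(\Theta_\rho)\big),\\
f\big(\log G^{(r)}_{\log}\big)\subset\zp &\iff r>\tfrac1{p-1}-w_{\log}\big(f(\Theta_\rho)\big).
\end{align*}
\end{theorem}

A $\zp$-submodule of $\Mat_n(\zp)$ is determined by the linear forms that are integral on it. So the theorem describes both filtrations completely beyond $\gamma(n)$. Some threshold is unavoidable, since $\Theta_\rho=0$ when $I$ is finite. Write $w(\Theta_\rho)$ for the least valuation of an entry of $\Theta_\rho$.

\begin{cor}\label{corcond}
Keep the assumption of Thm.~\ref{thmexact}.
\begin{enumerate}
\item Let $m\geq1$ and $r\geq\gamma(n)$. Then $\rho\bmod p^m$ is trivial on $G_K^{(r)}$ if and only if
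\[ r>m+\tfrac1{p-1}-w(\Theta_\rho). \]
\item We have $w(\Theta_\rho)\geq-4\log_2n-8$.
\end{enumerate}
\end{cor}

\begin{remark}
Thm.~\ref{thmexact} refines several known statements.
\begin{enumerate}
\item Sen \cite{Sen81} showed that $\fg$ is the smallest $\qp$-subspace whose $C$-span contains the Sen operator. Ohkubo \cite{Ohk14} extended this to imperfect residue fields; see also He \cite{He22}. Thm.~\ref{thmexact} is an integral version of these results. Sen's result is used in its proof.
\item Fontaine \cite{Fon85} showed that a finite flat group scheme killed by $p^m$ has no ramification beyond $m+\frac1{p-1}$; see \cite{Hat06} for imperfect residue fields. By Cor.~\ref{corcond}, an arbitrary representation satisfies this bound for all large $m$ exactly when $\Theta_\rho$ is integral.
\end{enumerate}
\end{remark}

The proofs go as follows. Like Sen, we apply class field theory to abelian subquotients of $G$. We use subquotients of exponent $p^3$, attached to an arbitrary stable lattice in $\fg$. The gaps between successive breaks then satisfy a Fibonacci inequality until they become constant, so the irregular part of the filtration has bounded length, however many breaks it contains. For Thm.~\ref{thmexact}, we approximate $f\circ\log\rho$ by an additive character over a large extension $F$. We then measure the lattice $H^1(G_F,\calO_C)$ once with this character and once with the cyclotomic one. The discrepancy is at most $2/e_F$, and disappears in the limit. Finally, we show that Saito's base change is an isometry on $\calE_K$.

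\subsection{Structure of the paper}
In \S\ref{secreview}, we collect facts on ramification groups and differentials. In \S\ref{secchange}, we study how they and the Sen operator behave under embeddings of fields. We prove Thm.~\ref{thmperiod} in \S\ref{secperiod} and Thm.~\ref{thmexact} in \S\ref{secexact}, each time starting with algebraically closed residue field.

\subsection{Notations and conventions}
The residue fields of $K$ and $\overline K$ are $k$ and $\bar k$. The cyclotomic character is $\chi$. For a finite extension $F/K$, we write $\fd_{F/K}$ for the valuation (with respect to $v$) of the different. Embeddings of CDVFs are continuous and come with a chosen extension to the algebraic closures. Cocycles and characters are continuous. For an abelian group $A$, we write $A^p$ for the subgroup of $p$-th powers.

\section{Ramification groups and differentials}\label{secreview}

In this section, we recall the properties of ramification groups that we need, and describe the lattice $\calE_K$.

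\subsection{Ramification groups}\label{subsecAS}
The following facts are in \cite[\S3]{AS02}. We state them in our normalization.
\begin{enumerate}
\item The groups $G_K^{(r)}$ and $G_{K,\log}^{(r)}$ are closed and normal, and decrease with $r$. They satisfy
\[ G_K^{(r+1/e)}\subset G_{K,\log}^{(r)}\subset G_K^{(r)},\qquad G_{K,\log}^{(r)}=\bigcap_{s<r}G_{K,\log}^{(s)}. \]
\item $G_K^{(r)}$ is the inertia group for $r\leq1/e$. The union of the $G_K^{(r)}$ for $r>1/e$ is dense in the wild inertia group.
\item If $K'/K$ is finite and tame, then $G_{K',\log}^{(r)}=G_{K,\log}^{(r)}$.
\item If $k$ is perfect, then $G_K^{(r+1/e)}=G_{K,\log}^{(r)}$ is the group with upper index $er$ in \cite[Ch.~IV]{Ser79}. In this case we allow real indices.
\end{enumerate}

\begin{lemma}\label{lemHerbrand}
Suppose $k$ is algebraically closed, and let $F/K$ be finite Galois. Put $\delta:=\fd_{F/K}-1/e_K+1/e_F$. If $u>0$ and $G_{K,\log}^{(u)}\subset G_F$, then $u>\delta$ and
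\[ G_{K,\log}^{(u)}=G_{F,\log}^{(u-\delta)}. \]
Equivalently, $G_K^{(r)}=G_F^{(r-\fd_{F/K})}$ for $r=u+1/e_K$.
\end{lemma}

\begin{proof}
Let $y=\psi_{F/K}(e_Ku)>0$ be the value of the Herbrand function, so that $G_{K,\log}^{(u)}\cap G_F=G_{F,\log}^{(y/e_F)}$. By hypothesis, the lower ramification group $\Gal(F/K)_y$ is trivial. Hence \cite[Ch.~IV, Prop.~4 and Lem.~3]{Ser79} give
\[ e_Ku+1=(e_F\fd_{F/K}+y+1)/[F:K]. \]
This says $y/e_F=u-\delta$.
\end{proof}

\begin{lemma}\label{lemabelian} (cf. \cite{Sen72}.)
Suppose $k$ is algebraically closed, and let $A$ be a finite abelian quotient of $G_K$. For $u>0$, we have
\[ \big(A_{\log}^{(u)}\big)^p\subset A_{\log}^{(\min(pu,\,u+1))}. \]
If $u>\frac1{p-1}$, then $\big(A_{\log}^{(u)}\big)^p=A_{\log}^{(u+1)}$.
\end{lemma}

This follows from the behaviour of the $p$-th power map on the unit filtration, by Serre's class field theory \cite{Ser61}.

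\subsection{The lattice of differentials}\label{subsecdiff}
Assume in this subsection that $k$ has a finite $p$-basis, and lift it to $t_1,\dots,t_d\in\calO_K$. Put $\Omega:=\Omega^1_{\calO_{\overline K}/\calO_K}$. Choose compatible systems of $p$-power roots $\pi^\flat=(\pi_j)_j$ and $t_i^\flat=(t_{i,j})_j$, and a generator $\varepsilon$ of $\zp(1)$. They define elements $\pi\dlog\pi^\flat$, $\dlog t_i^\flat$ and $\dlog\varepsilon$ of $\calE_K$. The first item below goes back to Fontaine \cite{Fon82} and Hyodo \cite{Hyo86}.

\begin{lemma}\label{lemE}
\begin{enumerate}
\item The elements $\pi\dlog\pi^\flat,\dlog t_1^\flat,\dots,\dlog t_d^\flat$ form an $\calO_C$-basis of $\calE_K$.
\item There is an isomorphism $\calE_K\otimes_{\calO_C}\bar k\simeq H_1(L_{\bar k/\calO_K})$, functorial in $K$. Here $L$ denotes the cotangent complex.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring of integers of $K_j=K(\pi_j,t_{1,j},\dots,t_{d,j})$ is
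\[ \calO_K[X_0,\dots,X_d]/(X_0^{p^j}-\pi,\,X_1^{p^j}-t_1,\dots,X_d^{p^j}-t_d). \]
The union of the $K_j$ is deeply ramified. Hence by \cite[\S6.3, \S6.6]{GR03},
\[ \Omega=\varinjlim_j\ \calO_{\overline K}\otimes\Omega^1_{\calO_{K_j}/\calO_K}
=(\overline K/\pi\calO_{\overline K})\dlog\pi^\flat\oplus\bigoplus_{i}(\overline K/\calO_{\overline K})\dlog t_i^\flat. \]
This proves (1).

Finite extensions of $\calO_K$ are generically \'etale complete intersections, so $L_{\calO_{\overline K}/\calO_K}=\Omega[0]$. Next, $\bar k$ is the colimit of the rings $\calO_{\overline K}/(a)$ for $v(a)>0$. Their cotangent complexes $(a)/(a^2)[1]$ have zero colimit, so $L_{\bar k/\calO_{\overline K}}=0$. The transitivity triangle gives $H_1(L_{\bar k/\calO_K})=\mathrm{Tor}_1^{\calO_{\overline K}}(\Omega,\bar k)$. Computing this with the flat resolution $0\to\calE_K\to\calE_K[1/p]\to\Omega\to0$ proves (2).
\end{proof}

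Thus for $x=a_0\dlog\pi^\flat+\sum_{i\geq1}a_i\dlog t_i^\flat$, we have
\begin{equation}\label{eqw}
w(x)=\min\big(v(a_0)-1/e,\,v(a_1),\dots,v(a_d)\big),\qquad w_{\log}(x)=\min_{i\geq0}v(a_i).
\end{equation}
When $k$ is perfect and $K_0=W(k)[1/p]$, Fontaine's theorem \cite[Thm.~1$'$]{Fon82} says that $\dlog\varepsilon$ spans $\calE_K[1/p]$ and
\begin{equation}\label{eqFontaine}
w(\dlog\varepsilon)=\fd_{K/K_0}+\tfrac1{p-1}.
\end{equation}

\section{Change of base fields}\label{secchange}

In this section, we show that both sides of Thm.~\ref{thmexact} can be computed over a suitable field with algebraically closed residue field.

\subsection{Ramification groups}

\begin{theorem}[Saito \cite{Sai23}]\label{thmSaito}
Every CDVF $K$ has an embedding $K\into\bbk$ into a CDVF with algebraically closed residue field $\mathbf k$, such that $e_\bbk=e_K$ and:
\begin{enumerate}
\item the map $H_1(L_{\bar k/\calO_K})\to H_1(L_{\mathbf k/\calO_\bbk})$ is injective;
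\item for every rational $r>1/e_K$, the image of $G_\bbk^{(r)}$ in $G_K$ is $G_K^{(r)}$.
\end{enumerate}
\end{theorem}

To match this with the reference: Saito calls an extension \emph{tangentially dominant} if the map in (1) induces an injection of symmetric algebras. He shows that such an extension has ramification index $1$, that it preserves the groups $\Gal(L/K)^r$ for $r>1$ and $L/K$ finite Galois, and that there is one with perfect residue field. Passing to its completed maximal unramified extension affects none of these properties.

\begin{cor}\label{corisometry}
Suppose $k$ has a finite $p$-basis, and let $\bbk$ be as in Thm.~\ref{thmSaito}. The map $\calE_K[1/p]\to\calE_\bbk[1/p]$ preserves the valuation $w$. In particular, it is injective.
\end{cor}

\begin{proof}
The map is $C$-linear, so it suffices to consider $x$ with $w(x)=0$. Such an $x$ has non-zero image in $\calE_K\otimes\bar k$. By Lem.~\ref{lemE}(2) and Thm.~\ref{thmSaito}(1), it has non-zero image in $\calE_\bbk\otimes\mathbf k$.
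\end{proof}

\begin{cor}\label{coropen}
Let $K$ be any CDVF and let $r>0$.
\begin{enumerate}
\item The groups $G^{(r)}$ and $G_{\log}^{(r)}$ are open in $I$.
\item For all sufficiently large $N$ prime to $p$, we have $G_{\log}^{(r)}=\rho\big(G_{K(\pi^{1/N})}^{(r)}\big)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Thm.~\ref{thmSaito}(2) and \S\ref{subsecAS}(2), the wild inertia groups of $K$ and $\bbk$ have the same image $P$. This is the Sylow pro-$p$ subgroup of the Lie group $I$, so it is open in $I$. By Sen's theorem \cite{Sen72} over $\bbk$, the group $G^{(r)}$ is open in $P$ for $r>1/e$. Together with \S\ref{subsecAS}(1), this proves (1).

By \S\ref{subsecAS}(1) and (3), for large $N$ prime to $p$ we have
\[ G_{\log}^{(r)}\subset\rho\big(G_{K(\pi^{1/N})}^{(r)}\big)\subset G_{\log}^{(r-1/Ne)}. \]
The groups on the right decrease to $G_{\log}^{(r)}$, which has finite index in $I$. So they are eventually equal to it.
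\end{proof}

\subsection{Sen operators}\label{subsecSen}
Suppose first that $k$ is perfect. By \cite{Sen81}, there exist $l\geq1$, $M\in\GL_n(C)$ and $A\in\Mat_n(K(\mu_{p^l}))$ such that
\begin{equation}\label{eqSen}
\rho(g)\,g(M)=M\exp\big(\log\chi(g)\cdot A\big),\qquad\forall g\in G_{K(\mu_{p^l})}.
\end{equation}
The Sen operator is $\Theta^\Sen:=MAM^{-1}\in\Mat_n(C)$. It is unchanged by finite extensions of $K$, and it can be computed from any pair $(M,A)$ with $A\in\Mat_n(\overline K)$ which satisfies \eqref{eqSen} on some open subgroup.

\begin{prop}\label{propTheta}
Suppose $k$ has a finite $p$-basis. There is a unique $\Theta_\rho\in\Mat_n(\qp)\otimes\calE_K[1/p]$ with the following property. For every embedding $K\into K'$ into a CDVF with perfect residue field, the image of $\Theta_\rho$ in $\Mat_n(\qp)\otimes\calE_{K'}[1/p]$ is $\Theta^\Sen_{K'}\cdot\dlog\varepsilon$, where $\Theta^\Sen_{K'}$ is the Sen operator of $\rho|_{G_{K'}}$.
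\end{prop}

\begin{remark}
The element $\Theta_\rho$ is a dual form of the universal Sen action of He \cite{He22}. The unipotent change of basis in the proof is the one underlying the $p$-adic Simpson correspondence of Liu--Zhu \cite{LZ17}. Its compatibility with arbitrary embeddings of CDVFs is due to Gao \cite{Gao21}. We include the short computation in the form we need.
\end{remark}

\begin{proof}[Proof of Prop.~\ref{propTheta}]
Uniqueness follows from Cor.~\ref{corisometry}. Define $c_i:G_K\to\zp$ by $g(t_i^\flat)=\varepsilon^{c_i(g)}t_i^\flat$. By Brinon \cite[Thm.~1, Thm.~2, Prop.~5]{Bri03}, there are $M\in\GL_n(C)$ and $A,N_1,\dots,N_d\in\Mat_n(\overline K)$ such that
\[ \rho(g)\,g(M)=M\exp\Big(\sum_ic_i(g)N_i\Big)\exp\big(\log\chi(g)\cdot A\big) \]
for $g$ in an open subgroup fixing $A$ and the $N_i$. The group law of $\zp(1)^d\rtimes\zp^\times$ gives $[N_i,N_j]=0$ and $[A,N_i]=N_i$. In particular, every linear combination of the $N_i$ is nilpotent. We claim that
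\begin{equation}\label{eqTheta}
\Theta_\rho:=MAM^{-1}\cdot\dlog\varepsilon+\sum_iMN_iM^{-1}\cdot\dlog t_i^\flat
\end{equation}
has the required property.

In $\calE_{K'}[1/p]$, write $\dlog t_i^\flat=z_i\dlog\varepsilon$. Applying $g\in G_{K'}$ gives $\chi(g)g(z_i)=z_i+c_i(g)$. Put $Z:=\sum_iz_iN_i$ and $M':=M\exp(-Z)$. For $g$ in an open subgroup of $G_{K'}$, conjugation by $\exp(\log\chi(g)\cdot A)$ multiplies each $N_i$ by $\chi(g)$. Hence
\begin{align*}
\rho(g)\,g(M')&=M\exp\Big(\sum_i\big(c_i(g)-\chi(g)g(z_i)\big)N_i\Big)\exp\big(\log\chi(g)\cdot A\big)\\
&=M'\exp\big(\log\chi(g)\cdot A\big).
\end{align*}
Since $[A,Z]=Z$, we get $\Theta^\Sen_{K'}=M'AM'^{-1}=M(A+Z)M^{-1}$, as claimed.
\end{proof}

\section{Periodicity of the ramification filtration}\label{secperiod}

In this section, we prove Thm.~\ref{thmperiod}. The residue field $k$ is algebraically closed in \S\ref{subsecchain} and \S\ref{subsecperiodclosed}.

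\subsection{Breaks along a chain of subgroups}\label{subsecchain}

\begin{notation}
For an open normal subgroup $N\subset G$, let $c(N)\geq0$ be the last logarithmic break of $G/N$. That is, for $u>0$,
\[ G_{\log}^{(u)}\not\subset N\iff u\leq c(N). \]
\end{notation}

Let $N'\subset N$ be open normal subgroups of $G$, and let $F$ be the fixed field of $N$. Let $b$ be the last logarithmic break of $N/N'$, viewed as a quotient of $G_F$. By Lem.~\ref{lemHerbrand}, there is a number $\delta\leq c(N)$, depending only on $N$, such that
\begin{equation}\label{eqmax}
c(N')=\max\big(c(N),\,\delta+b\big).
\end{equation}
If $N/N'$ is an elementary abelian $p$-group, then Lem.~\ref{lemabelian} gives $b\leq1+\frac1{p-1}$, and therefore
\begin{equation}\label{eqstep}
c(N')\leq c(N)+2.
\end{equation}

\begin{lemma}\label{lemchain}
Let $(N_j)_{j\in\mathbb Z}$ be a decreasing chain of open normal subgroups of $G$, with $N_j=N_*$ for $j\ll0$. Suppose that for each $j$, the group $N_{j-2}/N_{j+1}$ is abelian and its $p$-torsion subgroup is $N_j/N_{j+1}$. Then for all $j$ and all $u\geq c(N_*)+3$,
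\[ G_{\log}^{(u)}\subset N_j\iff G_{\log}^{(u+1)}\subset N_{j+1}. \]
\end{lemma}

\begin{proof}
Put $c_*=c(N_*)$, $c_j=c(N_j)$ and $x_j=c_j-c_{j-2}\geq0$.

\textbf{Step 1.} We show that
\begin{equation}\label{eqfib}
c_{j+1}-c_j\geq\min(x_j,1),\quad\text{with equality if }x_j\geq1.
\end{equation}
We may assume $x_j>0$. View $A=N_{j-2}/N_{j+1}$ as a Galois group over the fixed field of $N_{j-2}$. Let $b$ be its last logarithmic break, and let $b'$ be that of its quotient $N_{j-2}/N_j$. By the hypothesis on $p$-torsion,
\[ \big(A_{\log}^{(u)}\big)^p\neq1\iff u\leq b'. \]
Since $c_j>c_{j-2}$, Eqn.~\eqref{eqmax} gives $c_j=\delta+b'$ and $c_{j+1}=\delta+b$ with $\delta\leq c_{j-2}$. So $b'\geq x_j$. Lem.~\ref{lemabelian} with $u=b'$ gives
\[ b\geq\min(pb',b'+1)\geq b'+\min(x_j,1). \]
If $x_j\geq1$, then $b'\geq\frac1{p-1}$, and the same lemma shows that $A_{\log}^{(u+1)}$ is trivial for all $u>b'$. Hence $b\leq b'+1$. This proves \eqref{eqfib}.

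\textbf{Step 2.} We show that $c_j\geq c_*+2$ implies $c_{j+1}=c_j+1$. By \eqref{eqfib}, it suffices to prove that $x_j<1$ implies $c_j<c_*+2$.

Suppose $x_j<1$. Eqn.~\eqref{eqfib} shows that $x_i\geq1$ implies $x_{i+1}\geq1$. So $x_i<1$, and hence $c_{i+1}-c_i\geq c_i-c_{i-2}$, for all $i<j$. Summing over $i<j$ gives
\[ c_j-c_*\geq(c_{j-1}-c_*)+(c_{j-2}-c_*), \]
that is, $c_{j-1}-c_*\leq x_j$. Therefore $c_j=c_{j-2}+x_j\leq c_*+2x_j<c_*+2$.

\textbf{Step 3.} Let $u\geq c_*+3$. If $c_j\geq u$, then $c_{j+1}\geq u+1$ by Step 2. Conversely, suppose $c_{j+1}\geq u+1$. By \eqref{eqstep} we have $c_j\geq c_*+2$, so $c_j=c_{j+1}-1\geq u$ by Step 2.
\end{proof}

\subsection{The algebraically closed residue field case}\label{subsecperiodclosed}

\begin{prop}\label{propperiod}
Suppose $k$ is algebraically closed. Then the assertions of Thm.~\ref{thmperiod}(1) hold for $G_{\log}^{(u)}$, for every real $u\geq\gamma(n)-1$.
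\end{prop}

\begin{proof}
\textbf{Step 1.} Let $P_0$ be the image of wild inertia; it is open in $G$. Let $P_{i+1}$ be the Frattini subgroup of $P_i$. Put $l=\lceil\log_2n^2\rceil+3$ and $N_*=P_l$. The $P_i$ are open and normal in $G$, and $c(P_0)=0$. So \eqref{eqstep} gives
\[ c(N_*)+3\leq2l+3\leq\gamma(n)-1. \]

Let $d\leq n^2$. The $l$-th term of the Frattini series of any $p$-subgroup of $\GL_d(\mathbb Z/p^4)$ is trivial. Indeed, such a group is unitriangular modulo $p$, and each step of the series at least doubles the distance from the diagonal to the first non-zero superdiagonal. After $\lceil\log_2d\rceil$ steps the group is trivial modulo $p$, and three more steps make it trivial modulo $p^4$. Hence $N_*$ acts trivially on $\Lambda/p^4\Lambda$ whenever $\Lambda$ is a free $\zp$-representation of $G$ of rank at most $n^2$. In particular, $N_*\subset1+p^4\Mat_n(\zp)$.

\textbf{Step 2.} Let $\fh$ be the $\zp$-span of $\log N_*$. Call a $\zp$-submodule $\Lambda\subset\fh$ \emph{stable} if it is preserved under conjugation by $G$. For $g\in N_*$, Step 1 shows that $\mathrm{ad}(\log g)=\log\mathrm{Ad}(g)$ maps a stable $\Lambda$ into $p^4\Lambda$. Thus $[\Lambda,\Lambda]\subset p^4\Lambda$. By the Campbell--Hausdorff formula, $\exp\Lambda$ is a uniform group (cf. \cite[Ch.~9]{DDMS}), and
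\begin{equation}\label{eqBCH}
\log(\exp X\exp Y)\equiv X+Y\pmod{p^3\Lambda},\qquad\forall X,Y\in\Lambda.
\end{equation}
In particular, $\log$ identifies the Frattini quotient of $\exp\Lambda$ with $\Lambda/p\Lambda$.

Let $Q\subset N_*$ be a closed normal subgroup of $G$, and let $\Lambda$ be the span of $\log Q$. Then $Q$ surjects onto the Frattini quotient of $\exp\Lambda$, so $Q=\exp\Lambda$. Hence $N_*=\exp\fh$, and $\Lambda(u):=\log G_{\log}^{(u)}$ is a stable submodule for every $u>c(N_*)$.

\textbf{Step 3.} Let $\Lambda\subset\fh$ be stable and of finite index. For $j\in\mathbb Z$, put
\[ \Lambda_j=\fh\cap p^j\Lambda,\qquad N_j=\exp\Lambda_j. \]
We have $p^3\Lambda_{j-2}\subset\Lambda_{j+1}$, so \eqref{eqBCH} gives $N_{j-2}/N_{j+1}\simeq\Lambda_{j-2}/\Lambda_{j+1}$. An element $X\in\Lambda_{j-2}$ satisfies $pX\in\Lambda_{j+1}$ if and only if $X\in\Lambda_j$. Thus Lem.~\ref{lemchain} applies. Taking $j=0$, we find for $u\geq\gamma(n)-1$ that
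\[ \Lambda(u)\subset\Lambda\iff\Lambda(u+1)\subset p\Lambda. \]
The modules $\Lambda(u)$ and $\Lambda(u+1)$ have finite index in $\fh$ by Cor.~\ref{coropen}. The choice $\Lambda=\Lambda(u)$ gives $\Lambda(u+1)\subset p\Lambda(u)$. We may then choose $\Lambda=p^{-1}\Lambda(u+1)$, which gives the opposite inclusion.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Thm.~\ref{thmperiod}]
Let $r\geq\gamma(n)$. By Thm.~\ref{thmSaito}, we have $G^{(r)}=\rho(G_\bbk^{(r)})=\rho(G_{\bbk,\log}^{(r-1/e)})$, and similarly for $r+1$. So Item (1) for $G^{(r)}$ follows from Prop.~\ref{propperiod}.

Since $\gamma(n)$ does not depend on the field, this also applies to each $K(\pi^{1/N})$. Choosing $N$ so that Cor.~\ref{coropen}(2) holds for both $r$ and $r+1$, we obtain Item (1) for $G_{\log}^{(r)}$.

The openness in Item (2) is Cor.~\ref{coropen}(1). For large integers $m$, each of $\log G^{(m)}$, $\log G_{\log}^{(m)}$ and $\log I(m)$ is then $p^m$ times a fixed lattice in $\fg$. Any two lattices are commensurable, which gives the constant $c$.
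\end{proof}

\section{Ramification groups and the Sen operator}\label{secexact}

In this section, we prove Thm.~\ref{thmexact}. We first treat additive characters, and then approximate a general representation by them.

\subsection{Additive characters}
Let $F$ be a CDVF with algebraically closed residue field.

\begin{notation}\label{notas}
Let $\psi:G_F\to\qp$ be a non-zero homomorphism. The groups $\psi(G_F^{(r)})$ are non-zero, and Lem.~\ref{lemabelian} gives $\psi(G_F^{(r+1)})=p\,\psi(G_F^{(r)})$ for $r>2$. So there is a unique real number $s_F(\psi)$ such that for $r>2$ and $j\in\mathbb Z$,
\[ \psi\big(G_F^{(r)}\big)\not\subset p^j\zp\iff r\leq s_F(\psi)+j. \]
\end{notation}

By Lem.~\ref{lemHerbrand}, we have $s_{F'}(\psi)=s_F(\psi)-\fd_{F'/F}$ for $F'/F$ finite Galois. Passing to a Galois closure, this holds for any finite extension. If $e_F=1$, then $\chi(G_F^{(r)})=1+p^{\lceil r\rceil-1}\zp$ for $r>2$, so $s_F(\log\chi)=0$. Hence in general
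\begin{equation}\label{eqcyc}
s_F(\log\chi)=-\fd_{F/F_0},
\end{equation}
where $F_0$ is the maximal absolutely unramified subfield of $F$.

\begin{lemma}\label{lemTate}
The class $[\psi]$ is an $F$-basis of $H^1(G_F,C)$. The image of $H^1(G_F,\calO_C)$ in this line is $\fa_\psi[\psi]$, where $\fa_\psi$ is a fractional ideal satisfying
\[ 0\leq s_F(\psi)-\tfrac1{p-1}-v(\fa_\psi)\leq\tfrac2{e_F}. \]
\end{lemma}

\begin{proof}
Multiplying $\psi$ by $p$ lowers both $s_F(\psi)$ and $v(\fa_\psi)$ by $1$. So we may assume that $\psi$ has image $\zp$. Let $F_\infty=\bigcup_jF_j$ be the corresponding $\zp$-extension, let $\sigma$ be the generator of its Galois group with $\psi(\sigma)=1$, and put $s=s_F(\psi)$.

For $i\gg0$, the characters of $\Gal(F_\infty/F)$ of order $p^i$ have Artin conductor $e_F(s+i)$. The conductor-discriminant formula gives, as $j\to\infty$,
\[ \fd_{F_j/F}=p^{-j}\sum_{i=1}^j(p^i-p^{i-1})(s+i)+o(1)=s+j-\tfrac1{p-1}+o(1). \]
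The ideal $\mathrm{Tr}_{F_j/F}(\calO_{F_j})$ has valuation $\lfloor e_F\fd_{F_j/F}\rfloor/e_F$. Let $R:\widehat F_\infty\to F$ be the normalized trace, which equals $p^{-j}\mathrm{Tr}_{F_j/F}$ on $F_j$. It follows that $\mathfrak b:=R(\calO_{\widehat F_\infty})$ satisfies
\[ 0\leq s-\tfrac1{p-1}-v(\mathfrak b)\leq\tfrac1{e_F}. \]

We now use the results of Tate \cite[\S3]{Tat67}. Inflation, evaluation at $\sigma$ and the map $R$ give isomorphisms
\[ H^1(G_F,C)\simeq\widehat F_\infty/(\sigma-1)\widehat F_\infty\simeq F, \]
which send $[\psi]$ to $1$. Every element of $\calO_{\widehat F_\infty}$ is the value at $\sigma$ of a cocycle with values in $\calO_{\widehat F_\infty}$, so $\mathfrak b\subset\fa_\psi$. Moreover, $H^1(G_{F_\infty},\calO_C)$ is killed by the maximal ideal of $\calO_{F_\infty}$, hence by a uniformizer $\pi_F$ of $F$. By inflation--restriction, $\pi_F\fa_\psi\subset\mathfrak b$. The lemma follows.
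\end{proof}

\subsection{The algebraically closed residue field case}
Suppose $k$ is algebraically closed. By Prop.~\ref{propperiod}, the modules $\log G^{(r)}$ for real $r\geq\gamma(n)$ form a decreasing, left continuous, periodic family of lattices in $\fg$. Let $f:\Mat_n(\qp)\to\qp$ be a linear form which does not vanish on $\fg$. Then there is a unique real number $s(f)$ such that for $r\geq\gamma(n)$ and $j\in\mathbb Z$,
\begin{equation}\label{eqsf}
f\big(\log G^{(r)}\big)\not\subset p^j\zp\iff r\leq s(f)+j.
\end{equation}
We extend linear forms $C$-linearly to $\Mat_n(C)$. By Sen's theorem \cite[Thm.~11]{Sen81}, a linear form vanishes on $\fg$ if and only if it kills $\Theta^\Sen$.

\begin{prop}\label{propexact}
We have $s(f)=-\fd_{K/K_0}-v\big(f(\Theta^\Sen)\big)$.
\end{prop}

\begin{proof}
Multiplying $f$ by $p$ lowers both sides by $1$, so we may assume $f(\Mat_n(\zp))\subset\zp$. Let $m$ be a large integer, and let $F/K$ be the finite Galois extension cut out by $(\rho\oplus\chi)\bmod p^m$. Put $\fd=\fd_{F/K}$. Note that $e_F\to\infty$ as $m\to\infty$. Below, $O(p^x)$ denotes a quantity of valuation at least $x-B$, for some constant $B$ independent of $m$ and of $g\in G_F$.

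\textbf{Step 1: an additive character.} The map $g\mapsto f(\rho(g)-1)$ defines a homomorphism $G_F\to p^m\zp/p^{2m}\zp$. As $G_F$ has cohomological dimension $1$, it lifts to a homomorphism $\psi:G_F\to p^m\zp$. Thus
\begin{equation}\label{eqpsi}
\psi(g)\equiv f(\rho(g)-1)\equiv f(\log\rho(g))\pmod{p^{2m-1}},\qquad\forall g\in G_F.
\end{equation}

By Prop.~\ref{propperiod} for $\rho\oplus\chi$, there is a constant $B_0\geq\gamma(n)$ such that $G_K^{(m+B_0)}\subset G_F$ for all $m$. By Lem.~\ref{lemHerbrand}, we have $\fd\leq m+B_0$, and $G_K^{(r)}=G_F^{(r-\fd)}$ for $r\geq m+B_0$. So for $r>m+B_0+2$, Eqns.~\eqref{eqsf} and \eqref{eqpsi} give
\[ \psi\big(G_F^{(r-\fd)}\big)\not\subset p^{2m-1}\zp\iff r\leq s(f)+2m-1. \]
For large $m$, the number $s(f)+2m-1$ lies in this range of $r$. Hence $\psi\neq0$, and together with \eqref{eqcyc} we get
\begin{equation}\label{eqs}
s_F(\psi)=s(f)-\fd,\qquad s_F(\log\chi)=-\fd_{K/K_0}-\fd.
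\end{equation}

Write $[\psi]=a\,[\log\chi]$ in $H^1(G_F,C)$, with $a\in F^\times$. Then $a\,\fa_\psi=\fa_{\log\chi}$. Applying Lem.~\ref{lemTate} to both characters, we obtain
\begin{equation}\label{eqapprox}
\big|\,s(f)+v(a)+\fd_{K/K_0}\big|\leq2/e_F.
\end{equation}

\textbf{Step 2: comparison with the Sen operator.} Let $M$ and $A$ be as in \eqref{eqSen}. For large $m$, we have $A\in\Mat_n(F)$ and
\begin{equation}\label{eqgM}
g(M)M^{-1}=\rho(g)^{-1}\exp\big(\log\chi(g)\cdot\Theta^\Sen\big),\qquad\forall g\in G_F.
\end{equation}
In particular, $g(M)-M=O(p^m)$. The constant in the Ax--Sen--Tate lemma \cite{Ax70} depends only on $p$. So $M=M_0+Y$ with $M_0\in\Mat_n(F)$ and $Y=O(p^m)$. For large $m$ the matrix $M_0$ is invertible, and
\[ M_0^{-1}=M^{-1}+O(p^m),\qquad\Theta_0:=M_0AM_0^{-1}=\Theta^\Sen+O(p^m). \]
Expanding both sides of \eqref{eqgM} to first order gives
\[ (g-1)(YM_0^{-1})=-(\rho(g)-1)+\log\chi(g)\cdot\Theta_0+O(p^{2m}). \]
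Apply $f$, and put $y=f(YM_0^{-1})\in C$. Since $f(\Theta_0)\in F$, the map
\[ g\mapsto\psi(g)-f(\Theta_0)\log\chi(g)+(g-1)y \]
is a cocycle on $G_F$, and by \eqref{eqpsi} its values are $O(p^{2m})$. Its class is $(a-f(\Theta_0))[\log\chi]$. Hence $v(a-f(\Theta_0))\geq2m+v(\fa_{\log\chi})-B$ for some constant $B$.

By Lem.~\ref{lemTate}, Eqn.~\eqref{eqs} and the bound $\fd\leq m+B_0$, the number $m+v(\fa_{\log\chi})$ is bounded below. Therefore
\[ a=f(\Theta_0)+O(p^m)=f(\Theta^\Sen)+O(p^m). \]

\textbf{Step 3.} Since $f(\Theta^\Sen)\neq0$, we have $v(a)=v(f(\Theta^\Sen))$ for large $m$. Now let $m\to\infty$ in \eqref{eqapprox}.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Thm.~\ref{thmexact}]
Consider the first equivalence. By Thm.~\ref{thmSaito}, replacing $K$ by $\bbk$ does not change $G^{(r)}$. By Prop.~\ref{propTheta} and Cor.~\ref{corisometry}, it does not change $w(f(\Theta_\rho))$. So we may assume that $k$ is algebraically closed, in which case $\Theta_\rho=\Theta^\Sen\cdot\dlog\varepsilon$.

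If $f$ vanishes on $\fg$, then $f(\Theta_\rho)=0$ and both conditions hold. Otherwise, Prop.~\ref{propexact} and \eqref{eqFontaine} give
\[ s(f)=\tfrac1{p-1}-w\big(f(\Theta_\rho)\big), \]
and we conclude by \eqref{eqsf} with $j=0$.

For the second equivalence, let $N$ be prime to $p$ and put $K'=K(\pi^{1/N})$. By Lem.~\ref{lemE}, we have $\calE_{K'}[1/p]=\calE_K[1/p]$, and $\calE_{K'}$ has the basis $\pi^{1/N}\dlog\pi^\flat,\dlog t_1^\flat,\dots,\dlog t_d^\flat$. By \eqref{eqw}, the corresponding valuation $w_N$ satisfies
\[ w_{\log}-\tfrac1{Ne}\leq w_N\leq w_{\log}. \]
The uniqueness in Prop.~\ref{propTheta} shows that $\Theta_\rho$ is also the element attached to $\rho|_{G_{K'}}$. By Cor.~\ref{coropen}(2) and the first equivalence over $K'$, we have $f(\log G_{\log}^{(r)})\subset\zp$ if and only if $r>\frac1{p-1}-w_N(f(\Theta_\rho))$ for all large $N$. By the bounds on $w_N$, this holds if and only if $r>\frac1{p-1}-w_{\log}(f(\Theta_\rho))$.
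\end{proof}

\begin{proof}[Proof of Cor.~\ref{corcond}]
Let $r\geq\gamma(n)$. Since $G^{(r)}\subset1+p^4\Mat_n(\zp)$, this group is trivial modulo $p^m$ if and only if $\log G^{(r)}\subset p^m\Mat_n(\zp)$. Applying Thm.~\ref{thmexact} to $p^{-m}$ times each matrix entry gives (1). For $m=4$, the condition in (1) holds for every rational $r\geq\gamma(n)$. Hence $w(\Theta_\rho)\geq4-\gamma(n)$, which is (2).
\end{proof}

\begin{example}
Let $e_K=1$, and suppose $k$ has a $p$-basis with one element, lifted to $t$. Let $c$ be the Kummer cocycle of $t^\flat$, and let
\[ \rho=\begin{pmatrix}\chi&c\\0&1\end{pmatrix}. \]
In \eqref{eqTheta} we can take $M=1$, and we get $\Theta_\rho=E_{11}\dlog\varepsilon+E_{12}\dlog t^\flat$, where the $E_{ij}$ are the matrix units. By Lem.~\ref{lemE} and \eqref{eqFontaine} for $\qp$,
\[ w(a\dlog\varepsilon+b\dlog t^\flat)=\min\big(v(a)+\tfrac1{p-1},\,v(b)\big). \]
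So for $r\geq\gamma(2)$, Thm.~\ref{thmexact} gives
\[ \log G^{(r)}=p^{\lceil r\rceil-1}\zp E_{11}\ \oplus\ p^{\lceil r-\frac1{p-1}\rceil-1}\zp E_{12}. \]
The second summand comes from the Higgs field. It vanishes over the completion of $K(t^{1/p^\infty})$, where $\rho$ splits. Thus the field $\bbk$ of Thm.~\ref{thmSaito} cannot be replaced by an arbitrary extension with ramification index $1$ and perfect residue field.
\end{example}

\end{document}
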